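\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Di}{{\slashed D}}
\newcommand{\vs}{\varsigma}
\newcommand{\p}{\partial}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\hh}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gam}{\boldsymbol\Gamma}
\newcommand{\sgn}{\operatorname{sgn}}
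\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\title{Topological edge states through a crossing of interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study semiclassical edge states of a Dirac operator as they pass through a point where two interfaces cross. Without magnetic field, a wavepacket takes neither of the two outgoing branches. It goes straight, onto the branch that conducts the opposite way, as a superposition of dispersive modes with universal weights; it can then be backscattered. If the magnetic field does not vanish at the crossing, the wavepacket waits for a logarithmic time and then turns, right or left according to the sign of its energy. Edge states of macroscopic length then split according to an explicit unitary matrix, which is the vertex matrix of a Chalker--Coddington network.
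\end{abstract}

\maketitle

\section{Introduction}

This paper describes the dynamics of an edge state at a point where two interfaces between topological insulators cross. Our model is the Dirac equation $(\eps D_t+\Di)\Psi=0$ on $\R\times\R^2$, with
\begin{equation}\label{eq:D}
\Di=(\eps D_1-A_1(x))\sigma_1+(\eps D_2-A_2(x))\sigma_2+\kappa(x)\sigma_3,\qquad\text{where:}
\end{equation}
\begin{itemize}
\item $\eps>0$ is small, $D=-i\p$, and the $\sigma_j$ are the Pauli matrices;
\item $A\in C^\infty(\R^2,\R^2)$ generates the magnetic field $B=\p_1A_2-\p_2A_1$;
\item $\kappa\in C^\infty(\R^2,\R)$ is a domain wall, with interface $\Gamma=\kappa^{-1}(0)$.
\end{itemize}

Wherever $\nabla\kappa\neq0$, the interface is a one-way channel. Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson \cite{BB+} constructed wavepackets of size $\sqrt\eps$ that travel along $\Gamma$ at unit speed, with $\{\kappa>0\}$ on their right. Bal, Becker and Drouot \cite{BBD} showed that a magnetic field slows them down. Both constructions need $\nabla\kappa\neq0$. We assume instead that
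\begin{equation}\label{eq:saddle}
\kappa(0)=0,\qquad\nabla\kappa(0)=0,\qquad\det\nabla^2\kappa(0)=-\alpha^2,\quad\alpha>0.
\end{equation}
Then four arms of $\Gamma$ meet at $0$. Two opposite arms conduct towards $0$, and the other two conduct away from it.

Network models of topological transport postulate that an incoming edge state is shared between the two outgoing arms. The existing wavepacket analysis stops before the crossing: for $A=0$, Frantz and Vacelet \cite{FV} follow the packet while its distance to $0$ is large compared to $\eps^{1/4}$. We follow it through the crossing, and find three phenomena:
\begin{itemize}
\item[(i)] Without magnetic field, the wavepacket goes straight and moves against the direction of conduction;
\item[(ii)] When $B(0)\neq0$, it is delayed for a time of order $\log(1/\eps)$, and is then sorted between the outgoing arms by the sign of its energy;
\item[(iii)] When $B(0)\ne0$, edge states with energy $O(\eps)$ obey the network model, with an explicit vertex matrix.
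\end{itemize}
Notations are in \S\ref{s:not}, the statements in \S\ref{s:main}, and a discussion of (i)--(iii) in \S\ref{s:eff}.

\subsection{Notations}\label{s:not}
The operator $\Di$ is essentially self-adjoint on $C_c^\infty$ \cite{Ch}. We write $h=\sqrt\eps$, $\UU(t)=e^{-it\Di/\eps}$, $\|\cdot\|$ for $L^2$-norms, $\hat g$ for the unitary Fourier transform, and $J$ for the counterclockwise rotation by $\pi/2$. Following \cite{BBD}, we set
\[
r=|\nabla\kappa|,\qquad\rho=\sqrt{r^2+B^2},\qquad c=\frac r\rho=\cos\varphi,\qquad\vs=\frac B\rho=\sin\varphi,\qquad|\varphi|\leq\frac\pi2 .
\]
Edge states move along the vector field $J\nabla\kappa/\rho$, whose length is $c$. The \emph{arms} are the four curves in $\{\kappa=0,\ r\neq0\}$ that end at $0$. We label the incoming arms $1,2$ and the outgoing arms $3,4$, so that $1\to3$ and $2\to4$ are right turns. Thus $\kappa>0$ between arms $1$ and $3$. The angle between these two arms is $\vartheta$.

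For a unit speed curve $\gamma$, let $\gamma'=(\cos\theta,\sin\theta)$, $n=J\gamma'$, $K=\theta'$ and $\Lambda=(1-K(s)y)^{-1}$. Let $\chi(s,y)$ be the integral of $A$ along $\gamma$ from a base point to $\gamma(s)$, and then along the normal to $\gamma(s)+yn(s)$. We attach a $\C^2$-valued profile $v(s,z)$ to $\gamma$ by the isometry
\begin{equation}\label{eq:T}
\TT v\big(\gamma(s)+yn(s)\big)=h^{-1/2}\Lambda^{1/2}\,e^{i\chi(s,y)/\eps}\,e^{-i\theta(s)\sigma_3/2}e^{-i\pi\sigma_2/4}\,v(s,y/h).
\end{equation}
Our profiles decay rapidly on a scale that is smaller, by a power of $h$, than the width of a tube in which $(s,y)$ are coordinates. We cut them off in this tube and ignore the resulting $O(h^\infty)$ errors. If a curve visits a region several times, we add the contributions.

Let $\gamma$ parametrize $\Gamma$ in the direction of $J\nabla\kappa$ near a point $p=\gamma(s_0)$ where $r\neq0$. The wavepacket at $p$ with energy profile $f\in\mathcal S(\R)$ is
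\begin{equation}\label{eq:W}
\begin{gathered}
W_pf=\TT\left[\frac1{\sqrt{2\pi hc}}\int e^{\frac{ie(s-s_0)}{hc}}\,\phi\Big(z+\frac{\vs e}r\Big)f(e)\,de\right],\\
\phi(z)=\Big(\frac\rho\pi\Big)^{1/4}e^{-\rho z^2/2}\mat{\cos(\varphi/2)\\-\sin(\varphi/2)},
\end{gathered}
\end{equation}
with all coefficients evaluated at $p$. These are the wavepackets of \cite{BB+,BBD}, written in tubular coordinates. The component with parameter $e$ has energy $he$, and $\|W_pf\|\to\|f\|$ as $\eps\to0$.

\subsection{Main results}\label{s:main}
We start with $A=0$. Arms $1$ and $2$ form a smooth unit speed curve $\gamma:(s_-,s_+)\to\Gamma$, with $\gamma(0)=0$ and arm $1$ given by $s<0$. Write $r(s)=r(\gamma(s))$. For $m\geq1$ and $e\neq0$, let $s_m(t,e)$ solve
\begin{equation}\label{eq:newton}
\ddot s_m=-\frac m{e^2}\,r'(s_m),\qquad s_m(0)=0,\qquad\dot s_m(0)=1,
\end{equation}
and let $T_m(e)\in(0,\infty]$ be the first positive time at which $s_m$ leaves $(0,s_+)$. Finally, set
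\begin{equation}\label{eq:pk}
p_k=\frac1{\sqrt2}\binom{2k}k8^{-k},\qquad\text{so that}\qquad\sum_{k\geq0}p_k=1 .
\end{equation}

\begin{theo}\label{thm:1}
Assume \eqref{eq:saddle} and $A=0$. Let $\|f\|=1$, $0<t_0<|s_-|$, and let $\Psi(t)=\UU(t+t_0)W_{\gamma(-t_0)}f$, which reaches the crossing at $t=0$. Denote by $\mm_t$ any weak limit point of $|\Psi(t,x)|^2dx$ as $\eps\to0$.

(i) For every $t>0$,
\begin{equation}\label{eq:thm1}
\mm_t\ \geq\ \sum_{k\geq0}p_k\int_{\{T_{2k+1}(e)>t\}}\delta_{\gamma(s_{2k+1}(t,e))}\,|f(e)|^2\,de .
\end{equation}
The right-hand side is carried by arm $2$. Its mass tends to $1$ as $t\to0$, and is at least $1-Ce^{-1/(Ct)}$ if $f$ vanishes near $0$.

(ii) Suppose that $s_1(\cdot,e_0)$ returns to $0$ at time $T=T_1(e_0)<\infty$, and let $\eta>0$. There exist $t_1>0$ and a neighborhood $I$ of $e_0$ such that, if $\supp f\subset I$,
\[
\mm_{T+t_1}\big(\gamma([-2t_1,-t_1/2])\big)\geq2^{-1/2}-\eta .
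\]
\end{theo}

Proposition \ref{prop:pass} gives the wave function itself after the crossing, for any incoming transverse mode.

We turn to the magnetic case, and assume
\begin{equation}\label{eq:mag}
B(0)>0,\qquad\rho>0\text{ on }\Gamma .
\end{equation}
The case $B(0)<0$ follows by applying $\Psi\mapsto\sigma_1\overline\Psi$, which reverses both the field and the energy. Under \eqref{eq:mag}, the origin is a hyperbolic fixed point of $J\nabla\kappa/\rho$, with exponent $\lambda=\alpha/B(0)$. The arms are complete orbits $y_j(\tau)$, $\tau\in\R$. We fix the origin of $\tau$ by requiring $|y_j(\tau)|\sim e^{-\lambda|\tau|}$ as $y_j(\tau)$ approaches the crossing along arm $j$.

\begin{theo}\label{thm:2}
Assume \eqref{eq:saddle} and \eqref{eq:mag}. Let $\|f\|=1$ and $\tau_0,t\in\R$, and set
\[
t_*=\frac1{2\lambda}\log\frac1\eps+t,\qquad\tau_*(e)=\tau_0+t+\frac1\lambda\log\frac{|e|}{\alpha\sin\vartheta}.
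\]
Then, weakly as $\eps\to0$,
\[
\big|\UU(t_*)W_{y_1(\tau_0)}f\big|^2dx\ \longrightarrow\ \int_0^\infty\delta_{y_3(\tau_*(e))}|f(e)|^2de+\int_{-\infty}^0\delta_{y_4(\tau_*(e))}|f(e)|^2de .
\]
\end{theo}

The transition between the two outcomes takes place at energies $O(\eps)$, that is, for edge states of macroscopic length. For $g\in C_c^\infty(\R)$, the edge state with profile $g$ on arm $j$ is
\begin{equation}\label{eq:J}
\JJ_jg=\TT\Big[c^{-1/2}e^{-i\int_0^\tau w(y_j)}\,g(\tau)\,\phi(z)\Big],\qquad w=\frac{B\Delta\kappa-\nabla B\cdot\nabla\kappa}{4\rho^2}.
\end{equation}
Here the coefficients are evaluated at the running point $y_j(\tau)$. The function $w$ is the subleading energy found in \cite{BBD}. With $\Gam$ denoting Euler's function, let
\begin{equation}\label{eq:S}
S(\nu)=\frac{\Gam(\frac12-i\nu)}{\sqrt{2\pi}}\mat{e^{\pi\nu/2}&-ie^{-\pi\nu/2}\\-ie^{-\pi\nu/2}&e^{\pi\nu/2}},\qquad t_\eps=\frac1\lambda\log\frac{B(0)\sin\vartheta}\eps .
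\end{equation}
The matrix $S(\nu)$ is unitary for real $\nu$.

\begin{theo}\label{thm:3}
Assume \eqref{eq:saddle} and \eqref{eq:mag}. After multiplying each $\JJ_j$ by a suitable constant of modulus one, which depends only on $j$ and $\eps$, we have for all $t\in\R$ and $g_1,\dots,g_4\in C_c^\infty(\R)$:
\begin{multline}\label{eq:thm3}
\limsup_{\eps\to0}\big\|\UU(t_\eps+t)(\JJ_1g_1+\JJ_2g_2)-\JJ_3g_3-\JJ_4g_4\big\|\\
\leq\left\|e^{-it\omega}S\Big(\frac{\omega-w(0)}\lambda\Big)\mat{\hat g_1\\\hat g_2}-\mat{\hat g_3\\\hat g_4}\right\|_{L^2(d\omega)}.
\end{multline}
\end{theo}

A choice of $g_3,g_4$ makes the right-hand side arbitrarily small. Hence \eqref{eq:thm3} determines the outgoing state in $L^2$.

\subsection{Effects of the crossing}\label{s:eff}
When $A=0$, the gap between the edge mode and the other transverse modes closes at the crossing. The wavepacket keeps its momentum and is converted into the dispersive modes $m=1,3,5,\dots$ of arm $2$. Their weights $p_0\approx0.707$, $p_1\approx0.177$, $p_2\approx0.066,\dots$ do not depend on the energy, on the angle $\vartheta$, or on any other feature of $\kappa$. Shortly after the collision, the mass on the outgoing arms is smaller than any power of the elapsed time, provided that $f$ vanishes near $0$.

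This is compatible with the bulk-edge correspondence, because dispersive modes come in counter-propagating pairs. Mode $m$ turns back where $2mr=e^2$. For $\kappa=x_1x_2$, one has $s_m=t-mt^2/(2e^2)$ and $T_m=2e^2/m$. Theorem \ref{thm:1}(ii) says that the returning mode $1$ goes straight again, so that more than $70\%$ of the mass is then found on the initial arm. If instead arm $2$ is infinite and $2m\sup r<e^2$, then mode $m$ never returns.

Theorem \ref{thm:1} does not locate all of the mass at all times. High modes return quickly, and repeated passages produce still higher modes. We do not know when this cascade reaches arms $3$ and $4$. We also do not treat, for $A=0$, energies of order $\eps^{2/3}$ or smaller. They carry a vanishing fraction of the mass of \eqref{eq:W}.

When $B(0)\neq0$, the gap stays open and the speed $c$ vanishes at the crossing. The slowdown of \cite{BBD} becomes a logarithmic delay. This delay depends on the energy, so a packet of length $\sqrt\eps$ leaves the crossing spread over a macroscopic length. At energy $E=O(\eps)$, Theorem \ref{thm:3} gives the probability of a right turn:
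\[
\frac1{1+e^{-2\pi\nu}},\qquad\nu=\frac1\alpha\Big(\frac{B(0)E}\eps-\frac{\Delta\kappa(0)}4\Big).
\]

Estimate \eqref{eq:thm3} can be iterated. Suppose that every edge of $\Gamma$ joins two crossings, and that $B>0$ and $\lambda$ takes the same value at all crossings. An example is $\kappa=\sin x_1\sin x_2$, with any field equal to $1$ on $\pi\mathbb Z^2$. For each fixed $k$, the operator $\UU(k\lambda^{-1}\log(1/\eps))$ then acts on profiles, up to $o(1)$, as the $k$-th power of one unitary operator. At each frequency $\omega$, this operator consists of the matrices \eqref{eq:S} at the vertices and of phases on the edges. This is the discrete-time Chalker--Coddington dynamics \cite{CC,HC}, and its time step is the magnetic delay.

\subsection{Strategy of proof}
We construct quasimodes at each energy and then superpose them.
\begin{itemize}
\item[\textbf{1.}] In \S\ref{s:normal} we write $\Di$ in tubular coordinates.
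\item[\textbf{2.}] In \S\ref{s:modes} we take $A=0$ and construct the transverse modes of arms $1$ and $2$, down to distances of order $\eps^{1/4}$ from the crossing.
\item[\textbf{3.}] At that scale the equation becomes a harmonic oscillator whose frequency passes through zero. In \S\ref{s:pass} we solve it, match it to the modes, and prove Theorem \ref{thm:1}.
\item[\textbf{4.}] In \S\ref{s:beams} we construct magnetic quasimodes of energy $E$ along the curves $\{\kappa=E\vs\}$. Near the crossing their remainders are too large in $L^2$. The large part lies in the second spinor component, which has no zero Landau level, and can be removed.
\item[\textbf{5.}] In \S\ref{s:source} we show how a quasimode that joins several arms yields an identity between solutions of the Dirac equation.
\item[\textbf{6.}] In \S\ref{s:magproof} we prove Theorems \ref{thm:2} and \ref{thm:3}. For $|E|\asymp\sqrt\eps$ the curve $\{\kappa=E\vs\}$ avoids the crossing. For $E=O(\eps)$ we insert an exact solution of the quadratic model.
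\end{itemize}

\subsection{Related literature}
Along regular interfaces, the dispersive modes were analyzed by Drouot \cite{D22}, Bal \cite{Bal} and Vacelet \cite{V}; the classical motion \eqref{eq:newton} comes from these works. The closest result on singular interfaces is \cite{FV}. It also covers degenerate singularities, but only before the packet reaches them. Drouot \cite{D26} proves perfect transmission through a corner and proposes the crossing as a further problem. His simulations concern $\kappa=\sgn(x_1x_2)$, for which the transverse gap does not close along the arms, and they show splitting into the outgoing arms. Physical studies of such junctions include \cite{Q+,AS}. The operator with $\kappa=x_1x_2$ is the supermembrane toy model of \cite{dWLN}; its metastable states are studied numerically in \cite{BRY}.

Fertig and Halperin \cite{FH} computed the transmission probability for a Schr\"odinger operator with a quadratic saddle potential and a constant field. See \cite{FCF} for an electrostatic saddle in graphene. Matrices of the type \eqref{eq:S} govern hyperbolic fixed points of scalar one-dimensional operators \cite{HS,CP}. Theorem \ref{thm:3} establishes this law for the evolution of the system \eqref{eq:D}, with general $\kappa$ and $B$.

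Several of our tools are classical. Matching through an eigenvalue crossing follows Hagedorn \cite{H94}. The solution of the oscillator in Lemma \ref{lem:osc} follows \cite{PP,H98}. The use of commutators with cutoffs as sources, in \S\ref{s:source}, is in the spirit of \cite{HS}.

\section{Local normal form}\label{s:normal}

\begin{lemm}\label{lem:H}
For any unit speed curve $\gamma$, we have $\Di\TT=h\TT H$, where
\begin{equation}\label{eq:H}
H=\sigma_3\Big(\Lambda^{1/2}hD_s\Lambda^{1/2}+\frac bh\Big)+\sigma_2D_z-\frac\kappa h\sigma_1,\qquad b(s,y)=\Lambda\int_0^yB\Lambda^{-1}dy',
\end{equation}
and the coefficients are evaluated at $y=hz$.
\end{lemm}

\begin{proof}
The one-form $A-d\chi$ has no $dy$ component and vanishes on $y=0$. Its differential is $B\Lambda^{-1}ds\wedge dy$, so it equals $-\Lambda^{-1}b\,ds$. Conjugation by $e^{-i\theta\sigma_3/2}$ turns $\sigma\cdot\gamma'$ and $\sigma\cdot n$ into $\sigma_1$ and $\sigma_2$. It also produces the term $\frac i2\eps\Lambda K\sigma_2$, which cancels the term of order zero in $\sigma_2\Lambda^{-1/2}\eps D_y\Lambda^{1/2}$. We obtain
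\[
\sigma_1(\Lambda^{1/2}\eps D_s\Lambda^{1/2}+b)+\sigma_2\eps D_y+\kappa\sigma_3 .
\]
Conjugation by $e^{-i\pi\sigma_2/4}$ maps $(\sigma_1,\sigma_2,\sigma_3)$ to $(\sigma_3,\sigma_2,-\sigma_1)$.
\end{proof}

We write $\kappa_1(s)=\p_y\kappa(s,0)$ and $\kappa_2(s)=\frac12\p_y^2\kappa(s,0)$.

\section{Transverse modes}\label{s:modes}

In \S\ref{s:modes}--\ref{s:pass}, $A=0$ and $\gamma$ is the curve of Theorem \ref{thm:1}. Then $\kappa_1(s)=\sgn(s)r(s)=\alpha s+O(s^2)$, and
\begin{multline}\label{eq:Hexp}
H=\sigma_3hD_s+\sigma_2D_z-\kappa_1z\sigma_1+h\big(Kz\sigma_3hD_s-\kappa_2z^2\sigma_1\big)\\+h^2\big(O(\lr z^2)hD_s+O(\lr z^3)\big).
\end{multline}
Let $\hh_n$ be the Hermite functions, with $\hh_{-1}=0$, and let $\hh_n^r(z)=r^{1/4}\hh_n(r^{1/2}z)$. For $m\geq0$ and $v\in\C^2$, define
\[
\II_mv=\mat{v_1\hh^r_m\\v_2\hh^r_{m-1}}\quad\text{if }s<0,\qquad\II_mv=\mat{v_1\hh^r_{m-1}\\-v_2\hh^r_m}\quad\text{if }s>0 .
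\]
For fixed $s\ne0$, the ranges of the $\II_m$ are orthogonal and span $L^2(\R,\C^2)$. The ladder relations, parity, and $\lr{\hh_n^r,\p_s\hh_n^r}=0$ give
\begin{gather}
(\xi\sigma_3+\sigma_2D_z-\kappa_1z\sigma_1)\II_m=\II_m\big(\xi\sigma_3+\sqrt{2mr}\,\sigma_1\big),\label{eq:ladder}\\
\II_m^*z\sigma_3\II_m=\II_m^*z^2\sigma_1\II_m=\II_m^*\sigma_3(\p_s\II_m)=0 .\label{eq:parity}
\end{gather}

\subsection{Modes near the crossing}
Fix a compact set $I\subset\R\setminus0$ and an integer $N$. Take $\delta>0$ so small that $4(N+1)r(s)\leq e^2$ for $|s|\leq\delta$ and $e\in I$. For $m\leq N+1$, with $m\geq1$ if $s>0$, let
\[
\xi_m=e\sqrt{1-2mr/e^2},\qquad\Xi_m(s,e)=\int_0^s\xi_m\,ds',\qquad v_m(s,e)=e^{i\Xi_m/h}\beta_m .
\]
Here $\beta_m$ is the positive multiple of $(1,\sqrt{2mr}/(e+\xi_m))$ such that $\lr{\beta_m,\sigma_3\beta_m}=1$. It is an eigenvector of $\xi_m\sigma_3+\sqrt{2mr}\sigma_1$ with eigenvalue $e$. We have $|\beta_m|^2=\p_e\xi_m=e/\xi_m$, hence
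\begin{equation}\label{eq:speed}
1\leq\p_e\Xi_m(s,e)/s\leq\sqrt2 .
\end{equation}

\begin{lemm}\label{lem:outer}
For $h^{1/2}\leq|s|\leq\delta$ and $e\in I$, there are profiles $u_m$ such that
\[
u_m=\II_mv_m+e^{i\Xi_m/h}O(hs^{-2}),\qquad(H-e)u_m=e^{i\Xi_m/h}O(h^2|s|^{-3}).
\]
The bounds hold in $L^2_z$, together with all derivatives in $e$.
\end{lemm}

\begin{proof}
Let $\OO(j)$ be the space of finite combinations of the $\hh_l^r$, with coefficients whose derivatives $\p_s^k\p_e^{k'}$ are $O(|s|^{j-k})$. Since $r\asymp|s|$, multiplication by $z$ maps $\OO(j)$ to $\OO(j-\frac12)$, and $D_s$ maps $\OO(j)$ to $\OO(j-1)$. Conjugating $H-e$ by $e^{i\Xi_m/h}$ gives $L_0+hL_1+h^2L_2$, where
\begin{gather*}
L_0=\xi_m\sigma_3+\sigma_2D_z-\kappa_1z\sigma_1-e,\qquad L_1=\sigma_3D_s+K\xi_mz\sigma_3-\kappa_2z^2\sigma_1,\\
L_2=O(\lr z^2)D_s+O(\lr z^3).
\end{gather*}
The profile $a_0=\II_m\beta_m\in\OO(0)$ solves $L_0a_0=0$. By \eqref{eq:parity}, $\lr{a_0,L_1a_0}=\lr{\beta_m,\sigma_3D_s\beta_m}$. This vanishes because $\beta_m$ is real and $\lr{\beta_m,\sigma_3\beta_m}$ is constant.

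By \eqref{eq:ladder}, $L_0=-2e$ on the orthogonal complement of $a_0$ in the range of $\II_m$. On the range of $\II_{m'}$ with $m'\neq m$, we have $L_0(L_0+2e)=2(m'-m)r$. Since $L_1a_0\in\OO(-1)$, the equation $L_0a_1=-L_1a_0$ has a solution $a_1\in\OO(-2)$. We take $u_m=e^{i\Xi_m/h}(a_0+ha_1)$. The remainder has amplitude $h^2(L_1a_1+L_2a_0+hL_2a_1)=O(h^2|s|^{-3})$.
\end{proof}

Let $t_1=\delta/4$. For smooth $f$ supported in $I$, set
\[
v_m^\pm[f](s)=\frac1{\sqrt{2\pi h}}\int e^{\mp it_1e/h}v_m(s,e)f(e)\,de,\qquad\Phi_m^\pm[f]=\TT\II_mv_m^\pm[f].
\]
By \eqref{eq:speed}, $v_m^\pm[f]$ is $O(h^\infty)$ away from $\pm s\in[t_1/\sqrt2,t_1]$, and we cut it off near this interval. Thus $\Phi^-_m[f]$ and $\Phi^+_m[f]$ are packets of mode $m$, a time $t_1$ before and after the crossing.

\subsection{Propagation away from the crossing}
Let $\Sigma$ be a compact interval in $(s_-,s_+)\setminus0$. Extend $r$ from $\Sigma$ to a smooth positive function on $\R$, constant near infinity, and let $\DD_m=\sigma_3hD_s+\sqrt{2mr}\,\sigma_1$.

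\begin{lemm}\label{lem:adiab}
Let $\|v\|\leq C$. Suppose that $e^{-it\DD_m/h}v$ is microlocalized in a fixed compact subset of $\operatorname{int}\Sigma\times\R$, for $t$ in a bounded open interval $\Upsilon\ni0$. Then
\begin{equation}\label{eq:adiab}
\UU(t)\TT\II_mv=\TT\II_me^{-it\DD_m/h}v+O(h),\qquad t\in\Upsilon .
\end{equation}
Moreover, let $F=\zeta e^{-i\Theta/h}$, with $\zeta\in C_c^\infty(\R)$, $\Theta$ smooth and real, and $\Theta'(\supp\zeta)\subset\Upsilon$. Then
\begin{equation}\label{eq:funct}
F(\Di/h)\TT\II_mv=\TT\II_mF(\DD_m)v+O(h^{1/2}).
\end{equation}
\end{lemm}

\begin{proof}
All remainders below act on compactly microlocalized functions. By \eqref{eq:Hexp}--\eqref{eq:parity}, there are semiclassical differential operators $V_{m'}$ such that
\[
H\II_m=\II_m\DD_m+h\sum_{0<|m'-m|\leq3}\II_{m'}V_{m'}+O(h^2).
\]
Put $Z_{m'}=(2(m'-m)r)^{-1}(\DD_{m'}V_{m'}+V_{m'}\DD_m)$. Since $\DD_m^2=(hD_s)^2+2mr+O(h)$, we have $\DD_{m'}Z_{m'}-Z_{m'}\DD_m=V_{m'}+O(h)$. Therefore $\II=\II_m-h\sum\II_{m'}Z_{m'}$ satisfies $H\II=\II\DD_m+O(h^2)$. Duhamel's formula gives \eqref{eq:adiab}.

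Next write $F(e)=\int k(t)e^{-ite/h}dt$. We have $\|k\|_{L^2}=O(h^{-1/2})$, and $\|k\|_{L^1(\R\setminus\Upsilon)}=O(h^\infty)$ by non-stationary phase. Integrating \eqref{eq:adiab} against $k$ gives \eqref{eq:funct}.
\end{proof}

We will use the following standard facts about $\DD_m$, for $m\geq1$; see \cite{Ta,Zw,GS}. The eigenvalues $\pm\sqrt{\xi^2+2mr}$ of its symbol are distinct, so $\DD_m$ splits microlocally into two scalar operators. Consequently $\zeta(\DD_m)e^{-i\Theta(\DD_m)/h}$ is a Fourier integral operator. On the level set where an eigenvalue equals $e$, its canonical transformation is the Hamiltonian flow of this eigenvalue at time $\Theta'(e)$. It transports the principal symbol of a Lagrangian state polarized along the corresponding eigenline, and multiplies it by $\zeta(e)$ and by a factor of modulus one.

The Hamiltonian flow projects to \eqref{eq:newton}. The function $v_m^+[f]$ is a polarized Lagrangian state, on the curve $e\mapsto(s_m(t_1,e),\xi_m)$. Since $|\beta_m|^2=\p_s\p_e\Xi_m$, its principal symbol is $f(e)|de|^{1/2}$ up to a factor of modulus one. Hence, if $t_1\leq t<T_m(e)$ on the supports of $f$ and $f'$, and $\psi\in C_b^\infty(\R)$,
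\begin{equation}\label{eq:egorov}
\big\langle e^{-i(t-t_1)\DD_m/h}v_m^+[f],\ \psi\,e^{-i(t-t_1)\DD_m/h}v_m^+[f']\big\rangle\to\int\psi(s_m(t,e))\overline{f(e)}f'(e)\,de .
\end{equation}

\section{Passage through the crossing}\label{s:pass}

\subsection{The inner equation}
For $|s|\lesssim h^{1/2}$, the relevant model is
\begin{equation}\label{eq:osc}
i\p_XU=\tfrac12\big(D_Y^2+X^2Y^2+X\big)U .
\end{equation}

\begin{lemm}\label{lem:osc}
Equation \eqref{eq:osc} has solutions $U_n\in C^\infty(\R_X,\mathcal S(\R_Y))$, $n\geq0$, such that, in $L^2_Y$,
\[
U_n=\begin{cases}e^{inX^2/2}\,\hh_n^{|X|}+o(1),&X\to-\infty,\\[1mm]\sum_{l\geq0}M_{ln}\,e^{-i(l+1)X^2/2}\,\hh_l^X+o(1),&X\to+\infty.\end{cases}
\]
The constants $M_{ln}$ satisfy $\sum_l|M_{ln}|^2=1$, $M_{2k+1,0}=0$ and $|M_{2k,0}|^2=p_k$.
\end{lemm}

\begin{proof}
In terms of Bessel functions, a smooth solution of $q''+X^2q=0$ is
\[
q(X)=e^{i\pi/8}\sqrt{\pi|X|/2}\,\Big(J_{-1/4}(X^2/2)+e^{i\pi/4}\sgn(X)J_{1/4}(X^2/2)\Big).
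\]
The Bessel asymptotics \cite[\S10.17]{DLMF} give
\[
q\sim|X|^{-1/2}e^{-iX^2/2}\ \text{ at }-\infty,\qquad q\sim X^{-1/2}\big(\sqrt2\,e^{iX^2/2}+ie^{-iX^2/2}\big)\ \text{ at }+\infty,
\]
and these relations can be differentiated. The Wronskian $\operatorname{Im}(\bar qq')$ equals $1$. Therefore
\[
U_0=\pi^{-1/4}e^{-iX^2/4}q^{-1/2}\exp\big(iq'Y^2/(2q)\big)
\]
is a Gaussian solution of \eqref{eq:osc}, with the required behavior at $-\infty$.

Let $Y'=|X|^{1/2}Y$ and $\eta=ie^{-iX^2}/\sqrt2$. As $X\to+\infty$, $U_0$ is asymptotic, up to a constant sign, to $2^{-1/4}X^{1/4}e^{-iX^2/2}$ times
\[
\frac{\pi^{-1/4}}{\sqrt{1+\eta}}\exp\Big(-\frac{1-\eta}{1+\eta}\,\frac{Y'^2}2\Big)=\sum_{k\geq0}\binom{2k}k^{1/2}\Big(\frac\eta2\Big)^k\hh_{2k}(Y').
\]
This identity is Mehler's formula with one argument equal to zero. It proves the case $n=0$, with $M_{2k,0}=\pm2^{-1/4}\binom{2k}k^{1/2}(i/\sqrt8)^k$. After the unitary change of variable $Y\mapsto Y'$, both limits hold in $\mathcal S(\R_{Y'})$.

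The operator $\mathcal R=\frac i{\sqrt2}(\bar q'Y-\bar qD_Y)$ maps solutions of \eqref{eq:osc} to solutions. Let $a=2^{-1/2}(Y'+\p_{Y'})$. Up to coefficients that tend to zero, $\mathcal R$ equals $e^{iX^2/2}a^*$ at $-\infty$, and at $+\infty$ it equals
\[
e^{-iX^2a^*a/2}\,(\sqrt2a^*+ia)\,e^{iX^2a^*a/2}.
\]
So $U_n=(n!)^{-1/2}\mathcal R^nU_0$ has the stated asymptotics, with
\[
\sum_lM_{ln}\hh_l=(n!)^{-1/2}(\sqrt2a^*+ia)^n\sum_lM_{l0}\hh_l .
\]
Finally $\sum_l|M_{ln}|^2=1$, because \eqref{eq:osc} preserves the $L^2_Y$-norm.
\end{proof}

\subsection{Matching}
For $e<0$, we understand that $U_n$ and $M_{ln}$ are replaced by their complex conjugates. Let $d_{N,n}=(\sum_{l>N}|M_{ln}|^2)^{1/2}$. It tends to $0$ as $N\to\infty$.

\begin{prop}\label{prop:pass}
There is an absolute constant $C_0$ such that, for $n\leq N$ and smooth $f$ supported in $I$,
\[
\limsup_{h\to0}\Big\|\UU(2t_1)\Phi_n^-[f]-\sum_{l\leq N}\Phi^+_{l+1}[M_{ln}f]\Big\|\leq C_0\,d_{N,n}\|f\| .
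\]
\end{prop}

\begin{proof}
Fix $R\geq1$ and let $\ell_0=Rh^{1/2}$. We first let $h\to0$, and then $R\to\infty$.

1. Inner solution. Write
\[
H=\mat{G&\mathfrak b^*\\\mathfrak b&-G},\qquad G=\Lambda^{1/2}hD_s\Lambda^{1/2},\qquad\mathfrak b=\p_z-\kappa/h .
\]
Let $\mu=(\alpha h|e|)^{1/4}$, $X=\alpha s/\mu^2$ and $Y=\mu z$. For $|s|\leq2\ell_0$ the variable $X$ is bounded, and
\[
\mathfrak b=\mu(\p_Y-XY)+O(\mu^2),\qquad e^{-ies/h}Ge^{ies/h}=e+\mu^2|e|^{-1}D_X+O(\mu^3).
\]
The remainders are differential operators whose coefficients, with their derivatives, grow polynomially in $Y$. Set $u'=\mu^{1/2}e^{ies/h}U_n(X,Y)$ and $u^{\rm in}=(u',\mathfrak bu'/(2e))$. Since $(-\p_Y-XY)(\p_Y-XY)=D_Y^2+X^2Y^2+X$, equation \eqref{eq:osc} gives
\begin{equation}\label{eq:innerrem}
(H-e)u^{\rm in}=\mat{(G-e)u'+\mathfrak b^*\mathfrak bu'/(2e)\\-(G-e)\mathfrak bu'/(2e)}=e^{ies/h}O_R(h^{3/4}).
\end{equation}
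This bound holds in $L^2_z$, with all derivatives in $e$.

2. Gluing. Let $u^{\rm out}=u_n$ for $s<0$, and $u^{\rm out}=\sum_{l\leq N}M_{ln}u_{l+1}$ for $s>0$. When $\ell_0\leq|s|\leq2\ell_0$, we have $|X|\asymp R$, $r/\mu^2=|X|+o(1)$, $\beta_m=(1,0)+o(1)$, and
\[
\Xi_m/h=es/h-\sgn(es)\,mX^2/2+o(1).
\]
Lemmas \ref{lem:outer} and \ref{lem:osc} show that in this region $u^{\rm in}-u^{\rm out}=e^{ies/h}d$, with
\begin{equation}\label{eq:mismatch}
\limsup_{h\to0}\ \sup_{s,e}\|d\|_{L^2_z}\leq d_{N,n}+o_{R\to\infty}(1),\qquad\|\p_ed\|_{L^2_z}\leq C_{R,N}.
\end{equation}
Fix $\zeta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and define
\[
u=f(e)\,\zeta(2s/\delta)\Big(\zeta(s/\ell_0)u^{\rm in}+\big(1-\zeta(s/\ell_0)\big)u^{\rm out}\Big),\qquad\rr=(H-e)u .
\]

3. Superposition. Write $\check u(t)=(2\pi h)^{-1/2}\int e^{-ite/h}u\,de$. By \eqref{eq:speed} and non-stationary phase, $\check u(\pm t_1)$ is $O(h^\infty)$ on $\{\pm s\leq t_1/2\}$. By Lemma \ref{lem:outer}, up to $O(h^{1/2})$,
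\[
\TT\check u(-t_1)=\Phi_n^-[f],\qquad\TT\check u(t_1)=\sum_{l\leq N}\Phi^+_{l+1}[M_{ln}f].
\]
Since $(hD_t+H)\check u=\check\rr$, it remains to bound $h^{-1}\int_{-t_1}^{t_1}\|\check\rr(t)\|dt$.

Suppose that a part $\rr'$ of $\rr$ is supported in $|s|\leq2\ell$, and that for each $s$,
\[
\|\rr'\|_{L^2_{e,z}}+\ell^{-1}\|h\p_e\rr'\|_{L^2_{e,z}}\leq\mathsf M .
\]
The Cauchy--Schwarz inequality with the weight $\ell+t^2/\ell$, and Plancherel's formula, give
\begin{equation}\label{eq:local}
\frac1h\int_\R\|\check\rr'(t)\|dt\leq\frac{\sqrt\pi}h\big(\ell\|\rr'\|^2+\ell^{-1}\|h\p_e\rr'\|^2\big)^{1/2}\leq\frac{4\ell\mathsf M}h .
\end{equation}
There are four kinds of terms in $\rr$:
\begin{itemize}
\item For \eqref{eq:innerrem}, we take $\ell=\ell_0$ and $\mathsf M=O_R(h^{3/4})$. The contribution is $O_R(h^{1/4})$.
\item We split the remainders of Lemma \ref{lem:outer} into dyadic regions $\ell\le|s|\le2\ell$, with $\ell\geq\ell_0$. By \eqref{eq:speed}, $\mathsf M=O_N(h^2\ell^{-3})$. The total is $O_N(h\ell_0^{-2})=O_N(R^{-2})$.
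\item The gluing term is $-ih\ell_0^{-1}\zeta'(s/\ell_0)\Lambda\sigma_3e^{ies/h}fd$. By \eqref{eq:mismatch} and $h/\ell_0\to0$, the upper limit of its contribution is at most $C_0\|f\|(d_{N,n}+o_{R\to\infty}(1))$.
\item The term from $\zeta(2s/\delta)$ is supported in $|s|\geq2t_1$. By \eqref{eq:speed}, it contributes $O(h^\infty)$ for $|t|\leq t_1$.
\end{itemize}
Adding these bounds and letting $R\to\infty$ ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{proof}[Proof of (i)]
By density we may assume $f\in C_c^\infty(\R\setminus0)$. Fix $t>0$, $0\leq\psi\in C_c^\infty(\R^2)$ and an integer $k_0$. For $k\leq k_0$, let $0\leq\zeta_k\leq1$ be smooth, with compact support in the open set $\{T_{2k+1}>t\}$. Put
\[
\psi_k(e)=\psi\big(\gamma(s_{2k+1}(t,e))\big),\qquad\mathsf Z=\sum_{k\leq k_0}p_k\int\psi_k\zeta_k|f|^2de .
\]
Take $N\geq2k_0$, and $\delta$ so small that $t_1<\min(t,t_0)$. Lemma \ref{lem:adiab} with $m=0$ gives $\Psi(-t_1)=\Phi_0^-[f]+o(1)$. By Proposition \ref{prop:pass},
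\begin{equation}\label{eq:after}
\limsup_{h\to0}\Big\|\Psi(t_1)-\sum_{2k\leq N}\Phi^+_{2k+1}[M_{2k,0}f]\Big\|\leq C_0d_{N,0}.
\end{equation}

Let $\Phi=\UU(t-t_1)\sum_{k\leq k_0}\Phi^+_{2k+1}[M_{2k,0}\zeta_kf]$. By \eqref{eq:adiab} and \eqref{eq:egorov},
\[
\psi\Phi=\UU(t-t_1)\sum_{k\leq k_0}\Phi^+_{2k+1}[M_{2k,0}\psi_k\zeta_kf]+o(1),
\]
as one sees by expanding the squared norm of the difference. Distinct modes are orthogonal. Hence $\limsup\lr{\Phi,\psi\Phi}\leq\mathsf Z$, while \eqref{eq:after} and unitarity give
\[
\limsup|\lr{\Psi(t),\psi\Phi}-\mathsf Z|\leq C_0d_{N,0}\sup\psi .
\]
We apply the inequality $|\lr{\Psi,\psi\Phi}|^2\leq\lr{\Psi,\psi\Psi}\lr{\Phi,\psi\Phi}$ and let $N\to\infty$. This yields $\int\psi\,d\mm_t\geq\mathsf Z$. Monotone convergence in $\zeta_k$ and $k_0$ proves \eqref{eq:thm1}.

Since $r'$ is bounded near $0$ and $|\dot s_m|\leq1$, we have $T_m(e)\geq C^{-1}\min(1,e^2/m)$. Together with $p_k\leq2^{-k}$, this gives the statements on the mass.
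\end{proof}

\begin{proof}[Proof of (ii)]
The reversed curve $\tilde\gamma(s)=\gamma(-s)$ satisfies the same assumptions as $\gamma$; we mark its objects with a tilde. On arm $2$, formula \eqref{eq:T} shows that $\tilde\TT\tilde\II_m\tilde v$ equals $\TT\II_m[\sigma_1\tilde v(-s)]$, up to a constant of modulus one.

Choose $N$ large, and then $t_1<\min(T/4,t_0)$ as above, for a fixed compact neighborhood of $e_0$. The return to $0$ is transverse, so $T_1$ is smooth near $e_0$. Take $\zeta\in C_c^\infty$, with $0\le\zeta\le1$ and $\zeta=1$ near a neighborhood $I$ of $e_0$, such that $|T_1-T|<t_1/10$ on $\supp\zeta$. Let $\Theta'=T_1-2t_1$, and
\[
F_1=\zeta e^{-i\Theta/h},\qquad F_2=\zeta e^{-i((T-2t_1)e-\Theta)/h}.
\]
Let $\supp f\subset I$ and $\Phi=\UU(T)\Phi_1^+[f]$. By \eqref{eq:funct}, $\zeta^2(\Di/h)\Phi_1^+[f]=\Phi_1^+[f]+o(1)$. Therefore
\[
\Phi=F_2(\Di/h)\,\UU(2t_1)\,F_1(\Di/h)\,\Phi_1^+[f]+o(1).
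\]

The operator $F_1(\DD_1)$ moves each trajectory to the point it occupies a time $t_1$ before its return to the crossing. After reflection, these points form the Lagrangian curve of $\tilde v_1^-$. By \eqref{eq:funct} and the facts recalled after it, $F_1(\Di/h)\Phi_1^+[f]$ equals $\tilde\Phi_1^-[\tilde f]+o(1)$, up to a constant of modulus one. Here $\tilde f$ is smooth, independent of $h$, and $|\tilde f|=|f|$.

By Proposition \ref{prop:pass}, $\UU(2t_1)$ maps this state to $\sum_{l\leq N}\tilde\Phi^+_{l+1}[M_{l1}\tilde f]$, up to $C_0d_{N,1}+o(1)$. By \eqref{eq:funct}, $F_2(\Di/h)$ displaces each of these packets by at most $t_1/10$. So $\Phi$ concentrates on $\tilde\gamma([t_1/2,2t_1])$, up to an error $C_0d_{N,1}+o(1)$ in norm. On the other hand $\|\Phi\|\to1$, and \eqref{eq:after} gives
\[
\liminf|\lr{\Psi(T+t_1),\Phi}|\geq p_0^{1/2}-C_0d_{N,0}.
\]
Hence $\mm_{T+t_1}$ gives this arc a mass at least $(p_0^{1/2}-C_0d_{N,0}-C_0d_{N,1})^2$. This exceeds $2^{-1/2}-\eta$ for large $N$.
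\end{proof}

\section{Magnetic quasimodes}\label{s:beams}

From now on we assume \eqref{eq:mag}. Dividing $\eps$, $A$ and $\kappa$ by $B(0)$ does not change $\UU(t)$. We may therefore assume $B(0)=1$, so that $\lambda=\alpha$. The functions $\vs$ and $w$ are smooth near $\Gamma$. Near the origin, $\vs=1+O(|x|^2)$ and $c\asymp r\asymp|x|$.

\subsection{Correction of remainders}
Write $\eth=\p_1+i\p_2$ and
\[
\Di=\mat{\kappa&P^*\\P&-\kappa},\qquad P=\eps D_1-A_1+i(\eps D_2-A_2).
\]
We measure a remainder $\rr=(\rr_1,\rr_2)$ at energy $E$ by the norm
\[
\|\rr\|_E=\|\rr_1\|+\big\|\big(h+|x|+|\kappa-E|/h\big)\rr_2\big\| .
\]

\begin{lemm}\label{lem:trade}
There is a linear map $\rr\mapsto v$, with values in the domain of $\Di$, such that for all $E\in\R$,
\[
\eps\|v\|+\|(\Di-E)v-\rr\|\leq C\|\rr\|_E .
\]
\end{lemm}

\begin{proof}
Let $\Omega$ be a small disc centered at $0$. The function $v$ will be supported in $2\Omega$. We may thus change $A$ and $\kappa$ outside $2\Omega$, so that $1/2\leq B\leq2$ everywhere and $\kappa$ has compact support. Then $PP^*=P^*P+2\eps B\geq\eps$.

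Let $G_0=(PP^*)^{-1}$ and $G=P^*G_0$. We have $PG=1$, $\|G_0\|\leq h^{-2}$ and $\|G\|\leq h^{-1}$, and $\Pi=1-GP$ is an orthogonal projection. For $F\in C_b^\infty$, the identity $[F,P]=i\eps\eth F$ gives
\[
[F,G_0]=-i\eps\big(G_0(\eth F)G+G^*(\bar\eth F)G_0\big),\qquad[F,G]=i\eps\big(\Pi(\bar\eth F)G_0-G(\eth F)G\big).
\]
Thus $[F,G_0]=O(h^{-1})$ and $[F,G]=O(1)$. We use these bounds to move $\bar\eth\kappa$ and $\eth\kappa$ to the right in the formula for $[\kappa,G]$. This gives $\|[\kappa,G]g\|\leq2\|rg\|+Ch\|g\|$, and so
\[
\|(\kappa-E)Gg\|\leq C\big\|\big(h+|x|+|\kappa-E|/h\big)g\big\| .
\]
Take $g=\mathbf 1_\Omega\rr_2$ and $v=(\zeta Gg,0)$, where $\zeta\in C_c^\infty(2\Omega)$ equals $1$ on $\Omega$. Then
\[
(\Di-E)v=\big(\zeta(\kappa-E)Gg,\ g-i\eps(\eth\zeta)Gg\big).
\]
The result follows, since $\eps\|Gg\|\leq h\|g\|$ and $|x|$ is bounded below outside $\Omega$.
\end{proof}

\subsection{Transport equation}
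Let $e$ and $\omega_0$ be bounded real parameters, and $E=he$. Let $\gamma$ be an arc of $\{\kappa=E\vs\}$ that follows fixed portions of the arms, oriented so that $\kappa_1<0$. It may come close to the crossing, but we require
\[
\ell(s):=|\gamma(s)|\geq\ell_0\geq h^{9/10}.
\]
Near $0$, $\gamma$ is a level curve of the Morse function $\kappa/\vs$. Hence the tubular coordinates are valid for $|y|\leq\ell/C$, and $\{\ell\leq\ell'\}$ has length $O(\ell')$.

We say that a function on $\gamma$ has \emph{order} $j$ if its $k$-th derivative is $O(\ell^{j-k})$ for every $k$, uniformly in the parameters. The functions $r$ and $c$ have order $1$; $K$ has order $-1$; and $\rho$, $\vs$, $\varphi'$, $\kappa_2$, $w$ have order $0$. Let
\[
\mathbf e_+=\big(\cos\tfrac\varphi2,-\sin\tfrac\varphi2\big),\qquad\mathbf e_-=\big(\sin\tfrac\varphi2,\cos\tfrac\varphi2\big).
\]
We denote by $\OO(j,k)$ the space of profiles $(q_+\mathbf e_++q_-\mathbf e_-)e^{-\rho z^2/2}$, where $q_+$ and $q_-$ are polynomials in $z$ with coefficients of orders $j$ and $k$.

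\begin{lemm}\label{lem:beam}
Let $a_0=c^{-1/2}\exp\big(i\int(\omega_0-w)c^{-1}ds\big)\phi$ and $E'=E+\eps\omega_0$. There is $a_1\in\OO(-\frac32,-\frac12)$, determined locally and linearly by $a_0$, such that the \emph{beam}
\[
u=\TT\Big[e^{\frac ih\int ec\,ds}(a_0+ha_1)\Big]
\]
satisfies, over the arc $\gamma$, $\|u\|\leq C|\log h|$ and $\|(\Di-E')u\|_{E'}\leq C\eps h/\ell_0$.
\end{lemm}

\begin{proof}
1. Expansion. Along $\gamma$ we have $\p_s\kappa=E\p_s\vs=O(h\ell)$ and $\p_s^2\kappa=O(h)$. In particular $\kappa_1=-r(1+O(h^2))$. With $b_2=\frac12(\p_yB+KB)$,
\[
\frac\kappa h=e\vs-rz+h\kappa_2z^2+O(h^2\lr z^3),\qquad\frac bh=Bz+hb_2z^2+O(h^2\ell^{-2}|z|^3).
\]
Conjugating $H-e-h\omega_0$ by $e^{\frac ih\int ec\,ds}$ therefore gives $L_0+hL_1+h^2L_2$, where
\begin{align*}
L_0&=(ec+Bz)\sigma_3+\sigma_2D_z-(e\vs-rz)\sigma_1-e,\\
L_1&=\sigma_3(D_s+Kecz+b_2z^2)-\kappa_2z^2\sigma_1-\omega_0,\\
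L_2&=\ell^{-2}\sigma_3\big(O(\lr z)\ell D_s+O(\lr z^3)\big)+O(\lr z^3)\sigma_1,
\end{align*}
and the $O$ terms are scalar. In the basis $\mathbf e_\pm$,
\[
L_0=\mat{0&\rho z-\p_z\\\rho z+\p_z&-2e},\qquad\sigma_3=\mat{c&\vs\\\vs&-c},\qquad\sigma_1=\mat{-\vs&c\\c&\vs}.
\]
Also $\p_s\mathbf e_\pm=\mp\frac12\varphi'\mathbf e_\mp$. Since $c$ has order $1$, we obtain three rules:
\begin{itemize}
\item $L_1$ maps $\OO(j,j+1)$ to $\OO(j,j-1)$;
\item $L_2$ maps $\OO(j,j+1)$ to profiles that obey the pointwise bounds of $\OO(j-1,j-2)$;
\item if $a\in\OO(j,j-1)$ is orthogonal to $\phi$ for each $s$, then $L_0a'=a$ has a unique solution $a'\in\OO(j-1,j)$ orthogonal to $\phi$.
\end{itemize}
The last rule follows by expanding in Hermite functions.

2. Solvability. We have $L_0\phi=0$. Since $\phi$ is real, for a scalar function $a(s)$,
\[
\lr{\phi,L_1(a\phi)}=cD_sa+\frac{c'}{2i}a+(\tilde w-\omega_0)a,\qquad\tilde w=\frac{cb_2+\vs\kappa_2}{2\rho}.
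\]
Along $\gamma$, $\Delta\kappa=2\kappa_2+Kr+O(h)$ and $\nabla B\cdot\nabla\kappa=-r\p_yB+O(h)$. So $\tilde w=w+O(h)$. The component of $L_1a_0$ along $\phi$ is thus $(\tilde w-w)a_0=O(h)a_0$. Since $a_0\in\OO(-\frac12,\frac12)$, we can solve $L_0a_1=-L_1a_0+(\tilde w-w)a_0$ with $a_1\in\OO(-\frac32,-\frac12)$.

3. Remainder. The remainder is $h(\tilde w-w)a_0+h^2L_1a_1+h^2L_2(a_0+ha_1)$. Its components along $\mathbf e_+$ and $\mathbf e_-$ are $O(h^2\ell^{-3/2})$ and $O(h^2\ell^{-5/2})$, with Gaussian decay in $z$. The rotations in \eqref{eq:T} send $\mathbf e_+$ to a multiple of
\begin{equation}\label{eq:spinor}
\big(1,\ re^{i\theta}/(\rho+B)\big)=(1,O(\ell)),
\end{equation}
and $\mathbf e_-$ to an orthogonal vector. So the same two bounds hold for the first and second components in the original basis. In the tube, $h+|x|+|\kappa-E'|/h\leq C\ell\lr z$. Hence
\[
\|(\Di-E')u\|_{E'}\leq Ch^3\Big(\int\ell^{-3}ds\Big)^{1/2}\leq\frac{Ch^3}{\ell_0},\qquad\|u\|^2\leq C\int\frac{ds}\ell\leq C|\log h| .\qedhere
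\]
\end{proof}

\subsection{Beams along the arms}
Fix a compact portion of arm $j$ that contains $y_j(0)$. For $e$ bounded and $h$ small, an arc $\gamma_E$ of $\{\kappa=E\vs\}$ runs along this portion. Let $x_j(E)$ be the point where it meets the normal to the arm at $y_j(0)$.

Consider the beam along $\gamma_E$ with $\omega_0=0$. We start its integrals at $x_j(E)$, and let its gauge function agree there with the gauge function $\chi_j$ of the arm. We call this beam $u_{j,\omega}$, where $\omega=E/\eps=e/h$. We write $\TT_j$ for the map \eqref{eq:T} of the arm.

\begin{lemm}\label{lem:arm}
We have $u_{j,\omega}=\TT_j[e^{i\omega\tau}a(\tau,z,h\omega,h)]$, where $a(\tau,z,e,h)$ is smooth up to $h=0$, with values in $\mathcal S(\R_z)$. For a real function $\varpi$,
\begin{equation}\label{eq:a}
a(\tau,z,e,0)=c^{-1/2}e^{ie^2\varpi(\tau)-i\int_0^\tau w}\,\phi(z+\vs e/r).
\end{equation}
\end{lemm}

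\begin{proof}
We work in the coordinates and gauge of the arm. There $A=-(By+O(y^2))ds$, and $\gamma_E$ is a graph $y=y_E(s)=-\vs E/r+O(E^2)$. The tubular coordinates of $\gamma_E$ are smooth in $(s,y,E)$. The signed distance from $(s,y)$ to $\gamma_E$ is $y+\vs E/r+O(E^2)$, and the nearest point has first coordinate $s+O(|E|(|y|+|E|))$.

The large phase of the beam is $\eps^{-1}$ times a smooth function: the integral of $A+Ec\,ds$ along $\gamma_E$, plus the integral of $A$ along the normal. This function equals
\[
E\int\Big(\frac{B\vs}r+c\Big)ds+E^2\varpi+O\big((|y|+|E|)^3\big).
\]
Since $B\vs/r+c=1/c$ and $ds=c\,d\tau$, the first term is $E\tau$. It remains to substitute $y=hz$ and $E=he$.
\end{proof}

\section{Sources and sinks}\label{s:source}

Fix $\zeta_0\in C_c^\infty(\R)$, equal to $1$ on an interval around $0$ that contains all the values of $e$ used below. Over any compact portion of arm $j$, define
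\[
\KK_jg=\frac1{\sqrt{2\pi}}\int\zeta_0(h\omega)\,u_{j,\omega}\,\hat g(\omega)\,d\omega=\TT_j\big[a(\tau,z,hD_\tau,h)\zeta_0(hD_\tau)g\big].
\]
The operator in brackets has kernel $O(h^{-1}\lr{(\tau-\tau')/h}^{-\infty})$ in $L^2_z$, locally uniformly in $\tau$. By Lemmas \ref{lem:beam} and \ref{lem:arm}, $(\Di/\eps-\omega)u_{j,\omega}$ has the same form as $u_{j,\omega}$, with a smooth amplitude that vanishes at $h=0$. Hence, over compact portions of the arm,
\begin{equation}\label{eq:K}
\|\KK_jg\|\leq C\|\lr\tau^{-2}g\|,\qquad\big\|(\eps^{-1}\Di\,\KK_j-\KK_jD_\tau)g\big\|\leq Ch\|g\| .
\end{equation}
If $g$ has compact support, then $\KK_jg$ is $O(h^\infty)\|g\|$ away from it, and we cut it off there.

Let $\zeta(\tau)$ be smooth, equal to $0$ for $\tau\leq-1$ and to $1$ for $\tau\geq1$. On arm $j$, the commutator $Q_j=[\eps^{-1}\Di,\zeta]$ is a bounded matrix function, supported over $|\tau|\leq1$. With $g^t=g(\cdot-t)$, define
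\[
\EE_jg=i\int_\R\UU(-t)\,Q_j\KK_jg^t\,dt .
\]
This is the state created by a source on arm $j$ that emits the profile $g$. By \eqref{eq:K}, $\int\lr t^{2k}\|Q_j\KK_jg^t\|^2dt\leq C\|\lr\tau^kg\|^2$ for $0\leq k\leq1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tail}
\|\EE_jg\|\leq C\|\lr\tau^{3/4}g\|,\qquad\int_{|t|\geq T}\|Q_j\KK_jg^t\|dt\leq CT^{-1/2}\|\lr\tau g\| .
\end{equation}

\begin{lemm}\label{lem:E}
We have $\UU(t)\EE_jg=\EE_jg^t$. If $g$ is supported in a fixed compact set, then $\EE_jg=\KK_jg+O(h)\|g\|$.
\end{lemm}

\begin{proof}
The first identity is a change of variable. Let $\supp g\subset[-L,L]$. For $|t|\leq L+2$, \eqref{eq:K} gives, up to $O(h)\|g\|$,
\[
\UU(-t)\KK_jg^t=\KK_jg,\qquad\p_t\big(\UU(-t)\zeta\KK_jg^t\big)=i\,\UU(-t)Q_j\KK_jg^t .
\]
We integrate the second identity over $|t|\leq L+2$. Near the support of $g^t$, $\zeta$ equals $0$ at the initial time and $1$ at the final time. The remaining times contribute $O(h^\infty)\|g\|$ to $\EE_jg$.
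\end{proof}

\begin{lemm}\label{lem:balance}
Let $u_\omega$ be a measurable family in the domain of $\Di$, with compact support in $\omega$, such that
\[
(\eps^{-1}\Di-\omega)u_\omega=\sum_{j=1,2}\hat g_j(\omega)Q_ju_{j,\omega}-\sum_{j=3,4}\hat g_j(\omega)Q_ju_{j,\omega}+\rr_\omega .
\]
Assume that $\zeta_0(h\omega)=1$ on the supports of the $\hat g_j$, and that
\[
\Big(\int\|u_\omega\|^2d\omega\Big)^{1/2}+\sum_j\|\lr\tau g_j\|\leq C|\log h|,\qquad\Big(\int\|\rr_\omega\|_{\eps\omega}^2\,d\omega\Big)^{1/2}\leq Ch^{1/6}.
\]
Then $\EE_1g_1+\EE_2g_2=\EE_3g_3+\EE_4g_4+O(h^{1/12}|\log h|)$.
\end{lemm}

\begin{proof}
We apply Lemma \ref{lem:trade} to $\eps\rr_\omega$ and subtract the resulting function from $u_\omega$. The assumptions then hold with the $L^2$-norm in place of $\|\cdot\|_{\eps\omega}$. Let $\check u(t)=(2\pi)^{-1/2}\int e^{-it\omega}u_\omega\,d\omega$. Then
\[
\p_t\big(\UU(-t)\check u\big)=i\,\UU(-t)\Big(\sum_{j=1,2}Q_j\KK_jg_j^t-\sum_{j=3,4}Q_j\KK_jg_j^t+\check\rr\Big).
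\]
Let $T=h^{-1/6}$. By Plancherel's formula, there are times $t_\pm$ with $\pm t_\pm\in[T,2T]$ and $\|\check u(t_\pm)\|\leq CT^{-1/2}|\log h|$. Moreover $\int_{t_-}^{t_+}\|\check\rr\|dt\leq CT^{1/2}h^{1/6}$. We integrate from $t_-$ to $t_+$ and use the second bound in \eqref{eq:tail}.
\end{proof}

\section{Scattering in a magnetic field}\label{s:magproof}

\subsection{Energies of order $\sqrt\eps$}
By the Morse lemma, there are coordinates $\tilde x$ near $0$ in which $\kappa/\vs=\alpha\sin\vartheta\,\tilde x_1\tilde x_2$. We choose them so that arms $1$ and $3$ are the positive $\tilde x_1$- and $\tilde x_2$-axes, and $|\tilde x|\sim|x|$ on both axes. The constant $\alpha\sin\vartheta$ is then the value of $\nabla^2\kappa(0)$ on the unit vectors pointing from $0$ along these two arms.

For small $E\neq0$, the arc $\gamma_E$ that runs along arm $1$ therefore continues along arm $j$, where $j=3$ if $E>0$ and $j=4$ if $E<0$. Its distance to $0$ is comparable to $|E|^{1/2}$.

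Let $E=he$, with $e$ in a compact subset of $\R\setminus0$. Lemma \ref{lem:beam} applies with $\ell_0\asymp h^{1/2}$, and continues the beam $u_{1,\omega}$ along $\gamma_E$. On arm $j$, this continuation equals $\pm e^{i\mathcal A(E)/\eps}u_{j,\omega}$, where the sign depends only on $j$ and
\[
\mathcal A(E)=\chi_1(x_1(E))-\chi_j(x_j(E))+\int_{x_1(E)}^{x_j(E)}\Big(A+Ec\,ds-\eps\frac wc\,ds\Big).
\]
The integral is taken along $\gamma_E$.

\begin{lemm}\label{lem:delay}
Uniformly in $e$, $\mathcal A'(E)=\lambda^{-1}\log(\alpha\sin\vartheta/|E|)+o(1)$ as $h\to0$.
\end{lemm}

\begin{proof}
As $E$ varies, $\gamma_E$ moves with normal velocity $V=-(\vs/r)(1+O(E))$. The derivative of $\int A$ is $-\int BV\,ds$, plus endpoint terms that cancel the derivatives of $\chi_1$ and $\chi_j$. For a function $F$, the derivative of $\int F\,ds$ is $\int V(\p_nF-KF)ds+O(1)$. This is $O(|\log h|)$ for $F=c$, and $O(1/|E|)$ for $F=w/c$. Hence
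\[
\mathcal A'(E)=\int\Big(\frac{B\vs}r+c\Big)ds+O(h|\log h|)=\int\frac{ds}c+o(1).
\]
Near $0$, $c\gamma_E'=\lambda(1+O(|x|))(-\tilde x_1\p_{\tilde x_1}+\tilde x_2\p_{\tilde x_2})$. So the part of $\int ds/c$ between $\tilde x_1=\delta$ and $|\tilde x_2|=\delta$ is
\[
\lambda^{-1}\log(\delta^2\alpha\sin\vartheta/|E|)+O(\delta).
\]
By our choice of the origin of $\tau$, each of the two other parts converges to $\lambda^{-1}\log(1/\delta)+O(\delta)$ as $E\to0$. We conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By density we may assume $f\in C_c^\infty(\R\setminus0)$. Let
\[
\tilde f=e^{-ie^2\varpi(\tau_0)+i\int_0^{\tau_0}w}f,\qquad g_1(\tau)=\frac1{\sqrt{2\pi h}}\int e^{ie(\tau-\tau_0)/h}\tilde f(e)\,de .
\]
The function $g_1$ concentrates at $\tau_0$ on the scale $h$. Freezing the coefficients in \eqref{eq:a} gives $\KK_1g_1=W_{y_1(\tau_0)}f+O(h)$. By Lemma \ref{lem:E} and \eqref{eq:tail}, the same holds for $\EE_1g_1$.

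Let $u_\omega$ be $\hat g_1(\omega)$ times the beam along $\gamma_{\eps\omega}$, multiplied by $\zeta$ on arm $1$ and by $1-\zeta$ on the outgoing arm. By Lemmas \ref{lem:beam} and \ref{lem:delay}, Lemma \ref{lem:balance} applies with
\[
g_2=0,\qquad\hat g_3=\pm\mathbf 1_{\omega>0}\,e^{i\mathcal A(\eps\omega)/\eps}\hat g_1,\qquad\hat g_4=\pm\mathbf 1_{\omega<0}\,e^{i\mathcal A(\eps\omega)/\eps}\hat g_1 .
\]
It gives $\UU(t_*)W_{y_1(\tau_0)}f=\EE_3g_3^{t_*}+\EE_4g_4^{t_*}+o(1)$.

The semiclassical Fourier transform of $g=g_3^{t_*}$ is $\pm e^{-i\Theta_h/h}\tilde f\,\mathbf 1_{e>0}$, where $\Theta_h'(e)=\tau_0+t_*-\mathcal A'(he)$. By Lemma \ref{lem:delay}, $\Theta_h'\to\tau_*$ uniformly on $\supp f$. Therefore
\[
\|\tau g\|\leq C,\qquad\|(\tau-\tau_*(hD_\tau))g\|\to0 .
\]
It follows that $g$ has semiclassical measure $\delta(\tau-\tau_*(e))\,|f(e)|^2\mathbf 1_{e>0}\,de$, and that its norm outside a large compact interval tends to $0$. By H\"older's inequality, this remains true with the weight $\lr\tau^{3/4}$.

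By \eqref{eq:tail} and Lemma \ref{lem:E}, we may thus truncate $g$ and replace $\EE_3$ by $\KK_3$. Formula \eqref{eq:a} gives $\|a(\tau,\cdot,e,0)\|^2ds=d\tau$. So $|\KK_3g|^2dx$ converges to the image of the semiclassical measure under $(\tau,e)\mapsto y_3(\tau)$. The same argument applies to arm $4$, which is disjoint from arm $3$.
\end{proof}

\subsection{Energies of order $\eps$}
After a rotation and a gauge transformation, arm $1$ is tangent to the negative $x_1$-axis, and
\[
A=(-x_2,0)+O(|x|^2),\qquad\kappa=Q(x)+O(|x|^3),\qquad Q(x)=\alpha x_1x_2+qx_2^2 .
\]
Then $w(0)=q/2$. Put $p=1+iq/\alpha$, so that $|p|=1/\sin\vartheta$. We use the variables $X=x/h$ and $Z=X_1+iX_2$, and the operator $P_0=D_{X_1}+X_2+iD_{X_2}$. Arm $3$ is tangent to the half-line $iZ/p>0$. In this section, $z$ is the distance from $X$ to $Q^{-1}(0)$.

The functions
\[
\GG_1=\GG_2=e^{-X_2^2/2},\qquad\GG_3=\GG_4=e^{-X_2^2/2-Z^2/(2p)}
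\]
lie in the kernel of $P_0$. We have $|\GG_j|=e^{-z_j^2/2}$, where $z_j$ is the distance to the line tangent to arm $j$. Below, $\omega$ stays in a compact set and $\nu=(\omega-w(0))/\alpha$.

\begin{lemm}\label{lem:model}
There are smooth functions $F_1,F_2$ on $\R^2$ such that
\begin{equation}\label{eq:model}
P_0F_1=0,\qquad(Q-\omega)F_1+P_0^*F_2=0 .
\end{equation}
For $|X|\geq1$ in a thin cone around the half-line tangent to arm $j$,
\begin{equation}\label{eq:asym}
\begin{aligned}
F_1&=C_j|X|^{-\frac12\mp i\nu}\GG_j+O\big(|X|^{-\frac32}e^{-z^2/8}\big),\\
F_2&=\tfrac i2(\eth Q)F_1+O\big(|X|^{-\frac12}e^{-z^2/8}\big),
\end{aligned}
\end{equation}
with the upper sign for $j=1,2$. Outside the four cones, \eqref{eq:asym} holds without the term in $C_j$. The constants are
\[
C_{1,2}=\frac{\Gam(\frac12+i\nu)}{\sqrt{2\pi}}e^{\pm(\frac{\pi\nu}2-\frac{i\pi}4)},\qquad C_3=e^{-\frac i2\arg p}(\sin\vartheta)^{i\nu},\qquad C_4=0 .
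\]
\end{lemm}

\begin{proof}
Let $\psi(k,X)=(2\pi)^{-1/2}k^{-\frac12+i\nu}e^{-iqk^2/(2\alpha)}e^{ikX_1-(X_2+k)^2/2}$, and
\[
F_1=\int_0^\infty\psi\,dk,\qquad F_2=\frac i2(\eth Q)F_1-\frac18(\eth^2Q)P_0^*F_1 .
\]
We have $P_0\psi=0$, $P_0^*\psi=2(X_2+k)\psi$ and $\eth^2Q=2(i\alpha-q)$. Expanding, $(Q-\omega)F_1+P_0^*F_2$ is the integral of
\[
\Big(qk^2-\alpha kX_1-i\alpha k(X_2+k)+\frac{i\alpha}2-\alpha\nu\Big)\psi=i\alpha\,\p_k(k\psi).
\]
This integral vanishes, which proves \eqref{eq:model}.

Next, $\sqrt{2\pi}\,e^{X_2^2/2}F_1=\int_0^\infty k^{-\frac12+i\nu}e^{-pk^2/2+ikZ}dk$ is a parabolic cylinder integral. By \cite[(12.5.1), (12.9.1), (12.9.3)]{DLMF}, for large $|Z|$ it equals
\[
\Gam(\tfrac12+i\nu)(-iZ)^{-\frac12-i\nu}+\mathbf 1_{\{\operatorname{Re}(iZ/\sqrt p)>0\}}\sqrt{2\pi/p}\,(iZ/p)^{-\frac12+i\nu}e^{-Z^2/(2p)},
\]
where each term carries a factor $1+O(|Z|^{-2})$. The first power takes its principal value near the real axis, and the second near $iZ/p>0$. The indicator equals $1$ near arm $3$ and $0$ near arm $4$. This gives the expansion of $F_1$.

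Finally, Cauchy's estimate and invariance under magnetic translations give $|P_0^*F_1(X)|\leq C\sup_{|X'-X|\leq1}|F_1(X')|$. The expansion of $F_2$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $R=h^{-1/6}$ and $E=\eps\omega$.

1. Inner solution. On $|X|\leq2R$, let $u^{\rm in}=C_*h^{-1}(F_1,hF_2)(x/h)$, with $C_*=\pi^{-1/4}\lambda^{-1/2}$. We have $|F_1|\leq C$ and $|F_2|\leq C\lr X$. By \eqref{eq:model}, the two components of $(\eps^{-1}\Di-\omega)u^{\rm in}$ are $h^{-1}O(h\lr X^3)$ and $h^{-1}O(\lr X^2)$. The weight in $\|\cdot\|_E$ is $O(h\lr X^2)$. So this remainder has $\|\cdot\|_E$-norm $O(hR^5)=O(h^{1/6})$.

2. Outer solutions. Let $u_j$ be the beam of Lemma \ref{lem:beam} along arm $j$ itself, with $e=0$, $\omega_0=\omega$, $\ell_0=hR/2$, and integrals starting at $\tau=0$. Its remainder for $\eps^{-1}\Di-\omega$ has $\|\cdot\|_E$-norm $O(1/R)=O(h^{1/6})$. By \eqref{eq:a}, $u_j=u_{j,\omega}+O(h)$ over $|\tau|\leq1$.

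We now evaluate $u_j$ on the annulus $R\leq|X|\leq2R$. Replacing the arm by its tangent, and $A$ by its linear part, makes a relative error $O(hR^3)\leq O(1/R)$, up to powers of $\lr z$. After this replacement, the gauge factor times the Gaussian lies in the kernel of $P_0$ and has modulus $|\GG_j|$. Its quotient by $\GG_j$ is holomorphic with modulus one, hence constant.

On the arm, $c=\lambda|x|(1+O(|x|))$ and $\tau=\mp\lambda^{-1}\log|x|+O(|x|)$. The integral $\int_0^\tau(w-w(0))$ is a constant plus $O(|x|)$. In \eqref{eq:spinor} we have $re^{i\theta}=i\eth\kappa$, and $ha_1$ is of relative size $1/R$ in each component. So there is a constant of modulus one, independent of $\omega$, such that after multiplying $u_j$ by it,
\begin{align*}
(u_j)_1&=C_*h^{-1}\Big(h^{\mp i\nu}|X|^{-\frac12\mp i\nu}\GG_j+O\big(R^{-\frac32}e^{-z^2/8}\big)\Big),\\
(u_j)_2&=\tfrac{ih}2\,\eth Q(X)\,(u_j)_1+O\big(R^{-\frac12}e^{-z^2/8}\big).
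\end{align*}
We multiply $u_{j,\omega}$, $\KK_j$, $\EE_j$ and $\JJ_j$ by the same constant.

3. Gluing. Let $u^{\rm out}=h^{i\nu}(C_1u_1+C_2u_2)+h^{-i\nu}C_3u_3$. By \eqref{eq:asym}, on the annulus the difference $d=u^{\rm in}-u^{\rm out}$ satisfies
\[
\|\lr zd_1\|\leq C/R,\qquad\|d_2\|\leq Ch .
\]
We glue $u^{\rm in}$ and $u^{\rm out}$ with a cutoff in $|X|/R$. Its commutator with $\eps^{-1}\Di$ is off-diagonal and $O((hR)^{-1})$. On the annulus, the weight in $\|\cdot\|_E$ is $O(hR\lr z)$. The gluing error therefore has $\|\cdot\|_E$-norm at most
\[
C(hR)^{-1}\big(\|d_2\|+hR\|\lr zd_1\|\big)\leq C/R=Ch^{1/6}.
\]
We multiply by $\zeta$ on the incoming arms and by $1-\zeta$ on the outgoing arms. The result is a quasimode of the form required in Lemma \ref{lem:balance}, of norm $O(|\log h|)$. Its coefficients on the four arms are
\[
(h^{i\nu}C_1,\ h^{i\nu}C_2,\ h^{-i\nu}C_3,\ 0).
\]
The pair $(F_1(-X),-F_2(-X))$ also solves \eqref{eq:model}. It gives a second quasimode, with coefficients $(h^{i\nu}C_2,\ h^{i\nu}C_1,\ 0,\ h^{-i\nu}C_3)$.

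4. Conclusion. Since $|\Gam(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$, we have
\[
\mat{C_1&C_2\\C_2&C_1}^{-1}=e^{i\pi/4}S(\nu).
\]
So the two quasimodes can be combined to have any incoming coefficients. The outgoing coefficients are obtained from them by applying $e^{i\pi/4}\eps^{-i\nu}C_3S(\nu)$. This matrix equals $e^{i\omega t_\eps}S(\nu)$ up to a phase independent of $\omega$, which we absorb in arms $3$ and $4$.

Let $\hat g_1,\hat g_2\in C_c^\infty$, and let $(\hat g_3,\hat g_4)=e^{-it\omega}S(\nu)(\hat g_1,\hat g_2)$. Lemmas \ref{lem:balance} and \ref{lem:E} give
\begin{equation}\label{eq:final}
\UU(t_\eps+t)(\EE_1g_1+\EE_2g_2)=\EE_3g_3+\EE_4g_4+o(1).
\end{equation}
For $g'\in C_c^\infty$, Lemma \ref{lem:E} and \eqref{eq:a} give $\EE_jg'=\JJ_jg'+O(h)$, and $\|\JJ_jg'\|\to\|g'\|$. Together with \eqref{eq:tail}, this shows that for Schwartz functions $g_j$ and for $g_j'\in C_c^\infty$,
\[
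\limsup_{h\to0}\Big\|\sum_j(\EE_jg_j-\JJ_jg_j')\Big\|^2\leq\sum_j\|g_j-g_j'\|^2,
\]
where $j$ runs over either of the pairs of disjoint arms $\{1,2\}$ and $\{3,4\}$. Profiles with Fourier transform in $C_c^\infty$ are dense in $L^2$, and $S(\nu)$ is unitary. Hence \eqref{eq:final} implies \eqref{eq:thm3}.
\end{proof}

\end{document}
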